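# Commitment Cannot Be Compiled Away: The Hierarchy of Non-deterministic Choice in the π-calculus

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the expressive power of non-confluent choice, in which a synchronization selects one branch and discards the others. Let π(m,n) be the π-calculus in which each sum has either at most m output guards or at most n input guards. The classical encodings of choice collapse these calculi, but they pass through partially committed states or diverge. We prove that this is unavoidable for translations that preserve parallel composition and renaming. First, without global channels, no divergence-free translation of input-guarded choice into the choice-free calculus is correct up to weak bisimilarity, and every further guard adds expressive power. Second, up to branching bisimilarity we obtain a complete classification: π(m,n) translates into π(m′,n′) exactly when (m,n) ≤ (m′,n′) or (m,n) ≤ (n′,m′). Finally, an infinite hierarchy persists for deadlock-free networks whose choices use only linear names.

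## 1 Introduction

This paper measures the expressive power of *commitment*. In the π-calculus, choices are resolved by the axiom

$$(\bar x\langle\tilde z\rangle.P+M)\mid(x(\tilde y).Q+N)\;\longrightarrow\;P\mid Q\{\tilde z/\tilde y\}.\tag{1}$$

A single reduction performs a communication and discards alternatives in two different processes.

Van den Heuvel, Paulus, Nantes-Sobrinho and Pérez [10] reconcile this *non-confluent* choice with linear resources. They introduce a session-typed calculus sπ⁺ and translate a resource λ-calculus into it. Their reason for going beyond the confluent choice of [2] is that specifications of distributed protocols rely on commitment. This raises a basic question: how much expressive power does commitment carry?

The classical results suggest that it carries little. Sums that mix input and output guards are more expressive than other sums [16], but those other sums can all be encoded in the choice-free asynchronous calculus [14, 15].

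These encodings have a cost, which an example makes visible. Two tickets are on offer. Alice wants exactly one, and Bob wants both:

$$\mathsf{Sys}=\bar a\langle u\rangle\mid\bar b\langle v\rangle\mid\mathsf{Alice},\qquad \mathsf{Alice}=a(x).P+b(x).Q,\qquad \mathsf{Bob}=a(x).b(y).\checkmark .$$

In Sys | Bob, Bob can succeed as long as Alice is undecided. The usual encoding replaces Alice by two agents that compete for a lock. Each agent takes a ticket, and the one that loses the lock puts its ticket back. When both agents hold a ticket, Alice is still undecided, yet Bob can no longer succeed. The specification has no such *partially committed* state.

One can repair this by letting an agent return its ticket and start again, but the result diverges. Nestmann and Pierce [15] analyze these two encodings. We show that their trade-off is inherent, whatever protocol the translated processes follow, and that it conceals an infinite hierarchy.

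**Contributions.** We present:

(§2) The calculi π(m,n), together with correctness criteria for translations that exclude both divergence and partial commitment.

(§3) A separation theorem for weak bisimilarity (Theorem 1) and a complete classification for branching bisimilarity (Theorem 2).

(§4) A separation theorem for choice on linear names, the form of choice studied in [10] (Theorem 3).

Related work is discussed in §5. The appendices contain the proofs of the three theorems.

## 2 A π-calculus with Bounded Non-deterministic Choice

### 2.1 Syntax and Semantics

**Syntax.** Let x, y, … range over names, and ỹ over tuples of names. Prefixes and processes are given by

$$\alpha::=\bar x\langle\tilde y\rangle\ \big|\ x(\tilde y)\ \big|\ \tau$$

$$P,Q::=\mathbf 0\ \big|\ \checkmark\ \big|\ (P\mid Q)\ \big|\ (\nu x)P\ \big|\ \textstyle\sum_{i\in I}\alpha_i.P_i\ \big|\ !x(\tilde y).P\ \big|\ [x=y]P,Q .$$

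The constant ✓ denotes success. The last two constructs are a server and a conditional. We omit trailing occurrences of **0**.

Sums are finite and non-empty, and no sum has both an input and an output guard. A sum with an output guard is an *output sum*; every other sum is an *input sum*. The *width* of a sum is the number of its guards other than τ.

For m, n ∈ {1, 2, …, ∞}, the calculus **π(m,n)** consists of the processes whose output sums have width at most m and whose input sums have width at most n. Thus π(1,1) contains the choice-free calculus, π(1,∞) has input-guarded choice, and π(∞,∞) has separate choice. Internal choice, timeouts, match and mismatch are available in all of them.

**Semantics.** Structural congruence ≡ is generated by α-conversion, the commutative monoid laws for parallel composition, and the usual scope laws. Reduction is the least relation closed under parallel composition, restriction and ≡ that contains (1) and

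$$(\bar x\langle\tilde z\rangle.P+M)\mid\,!x(\tilde y).Q\longrightarrow P\mid Q\{\tilde z/\tilde y\}\mid\,!x(\tilde y).Q,\qquad \tau.P+M\longrightarrow P,$$

$$[x=x]P,Q\longrightarrow P,\qquad [x=y]P,Q\longrightarrow Q\quad(x\neq y).$$

Communication requires tuples of equal length. We write P ⟹ Q, and call Q a *reduct* of P, if Q is reached in zero or more reductions, up to ≡. We write P⇓ if P ⟹ Q | ✓ for some Q. A process *terminates* if it has no infinite reduction sequence.

**Steps and Conflicts.** Every process is congruent to a restricted parallel composition of *threads*, which are occurrences of sums, servers, conditionals and ✓. Fix such a form. Output sums are *positive* threads and all other threads are *negative*.

A *step* is an application of a reduction axiom to particular threads and summands. Up to ≡, every reduction results from a step. A step *consumes* the sums or the conditional involved; servers are not consumed. So each step consumes at least one thread, and at most one of each polarity. Two steps *conflict* if they consume a common thread.

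The *port* of an input or output guard is the pair of its subject and the length of its tuple. A sum of width k has at most k ports. The port of a communication step is a port of each thread involved.

**Lemma 1.**

1. Pairwise non-conflicting steps can be performed in any order, with the same result.
2. If a positive and a negative thread share a port, there is a step between them on that port.
3. In a non-empty family of pairwise conflicting steps, some thread is consumed by every step.

*Proof.* Items 1 and 2 are immediate from the axioms. For item 3, take a step of the family. If it consumes one thread, we are done. Otherwise it consumes threads P and Q of opposite polarities. Suppose that a step t of the family misses P, and a step t′ misses Q. Then t consumes Q and t′ consumes P. A thread consumed by both t and t′ is then opposite in polarity to both P and Q, which is impossible. ∎

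### 2.2 Correct Translations

A *language* is a set L of processes that is closed under ≡, reduction, permutation of names, and taking parallel components. Each π(m,n) is a language.

As in [8], a translation may represent a source name by several target names. A *renaming policy* φ assigns to each name a tuple of distinct names, of a fixed length, with disjoint tuples for different names. Names outside all these tuples are *global*. A finite permutation σ induces the permutation $\hat\sigma$ that sends φ(x) to φ(σx) componentwise and fixes global names.

**Definition 1 (Uniform Translation).** A translation ⟦·⟧ : L → π(m′,n′) is *uniform* if, for some renaming policy,

$$⟦S\mid S'⟧\equiv⟦S⟧\mid⟦S'⟧\qquad\text{and}\qquad⟦\sigma S⟧\equiv\hat\sigma⟦S⟧ .$$

It is *decentralized* if, moreover, every free name of ⟦S⟧ occurs in φ(x) for some free name x of S.

Nothing is assumed about how the other operators are translated.

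**Definition 2 (Correct Translation).** A uniform translation is *correct* if it maps terminating processes to terminating processes and there is a relation S ◁ T, read "T implements S", with the following properties. It is closed under ≡ on both sides, S ◁ ⟦S⟧ for all S ∈ L, and whenever S ◁ T:

- **Completeness:** if S → S′, then T ⟹ T′ for some T′ with S′ ◁ T′.
- **Soundness:** if T → T′, then S ⟹ S′ for some S′ with S′ ◁ T′.
- **Success Sensitivity:** S⇓ if and only if T⇓.
- **Compatibility:** if S′ ◁ T′ and (S | S′) ∈ L, then (S | S′) ◁ (T | T′).

The translation is *stepwise correct* if the relation can be chosen to satisfy also:

- **Stepwise Soundness:** if T → T′, then S ⟹ S₁ for some S₁ with S₁ ◁ T, and either S₁ ◁ T′, or S₁ → S′ for some S′ with S′ ◁ T′.

The first three conditions make ◁ a weak reduction bisimulation that respects success, which is the relational form of operational correspondence [18]. Stepwise soundness strengthens soundness in the manner of branching bisimulation. Compatibility holds whenever correctness is established up to a congruence. It involves only contexts that come from the translation, so a translation need not withstand arbitrary target observers.

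The criteria of [8, 10] ask only for *weak* soundness: T′ must be able to *reach* an implementation of a reduct of S. That admits partially committed states. Of the two encodings in [15], the terminating one violates soundness, and the atomic one violates only preservation of termination.

## 3 A Hierarchy of Non-deterministic Choice

**Separation.** Our first result shows that termination and soundness cannot be had together.

**Theorem 1 (Separation).** *If there is a correct decentralized translation of π(m,n) into π(m′,n′), then*

$$\max(m,n)\le m'+n'-1 .$$

*For m = 1, this holds already for translations of the asynchronous fragment of π(1,n).*

Hence binary input-guarded choice has no such translation into the choice-free calculus, even with synchronous output and mismatch in the target. More generally, π(1,n) has such a translation into π(1,n′) if and only if n ≤ n′.

**Classification.** For stepwise correct translations we obtain the exact order, and global names may be used freely.

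**Theorem 2 (Classification).** *Let m, n, m′, n′ ∈ {1, 2, …, ∞}. There is a stepwise correct translation of π(m,n) into π(m′,n′) if and only if*

$$(m\le m'\text{ and }n\le n')\qquad\text{or}\qquad(m\le n'\text{ and }n\le m').$$

So the two widths can be exchanged, but neither can be reduced by increasing the other. For instance, π(2,2) and π(1,3) are incomparable. Binary separate choice cannot be translated into input-guarded choice of unbounded width.

**Markets.** Both lower bounds use the following processes. A *market* has finite disjoint sets of names called *senders*, *receivers* and *channels*. Senders and receivers are its *vertices*. Each vertex v has a list C(v) of distinct channels. A sender s and a receiver r form an *edge* (s,r) if their lists intersect, and we require every vertex to lie on an edge. The market is the process $N=\prod_v N_v$, where

$$N_s=\sum_{a\in C(s)}\bar a\langle s\rangle,\qquad N_r=\sum_{a\in C(r)}a(x).\bar x\langle r\rangle .$$

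A communication along (s,r) replaces $N_s\mid N_r$ by the message $\bar s\langle r\rangle$. The reducts of N correspond to the matchings of its graph.

**Proof Ideas.** Since ⟦N⟧ terminates, it reaches a *critical* process, in which nothing has been decided but every step decides something. There, incompatible decisions must be taken by conflicting steps.

For Theorem 1, we compose a critical process with a copy that shares one channel with it. The copies must be able to interact, so the process already has an internal step on a name representing that channel. We obtain one step per channel, and their conflicts force them onto at most two sums (Appendix B).

For Theorem 2, the vertices are points of a finite affine plane and the channels are lines. We find a critical process that has the translation symmetries of the plane. Each channel of a vertex forces the sum representing that vertex to have a port invariant along the corresponding line. A port serving two directions would be invariant along the whole plane, and would enable too many communications (Appendix C).

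## 4 Non-deterministic Choice on Linear Names

In sπ⁺, all branches of a choice must use the same linear names. One might hope that this discipline makes commitment inexpensive. We show that it does not, once cyclic topologies are allowed.

**Linear Networks.** Take a finite simple bipartite graph, on senders and receivers, in which every vertex has degree k ≥ 2. Give each edge e = (s,r) its own channel $a_e$, and put $\alpha_{s,e}=\bar a_e\langle\rangle$ and $\alpha_{r,e}=a_e()$. The *linear network of degree k* on this graph is $N=\prod_v N_v$, where

$$N_v=\sum_{e\ni v}\alpha_{v,e}.\Big(\bar\omega_{v,e}\langle\rangle\ \Big|\prod_{e'\ni v,\ e'\neq e}\alpha_{v,e'}\Big).$$

Every branch of $N_v$ uses every channel of v exactly once. The branches differ in which channel is used first, and the distinct names $\omega_{v,e}$ report this decision. The network is deadlock-free, because both ends of an unused channel are always available. Its *tests* are the processes $\omega_{v,e}().\checkmark$.

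The guards of each $N_v$ have distinct subjects. On such sums, the lazy and the eager semantics of [10] both discard the same branches as (1).

**Theorem 3 (Separation for Linear Choice).** *Let L be a language containing N | O for every linear network N of degree k and every test O of N. If there is a stepwise correct translation of L into π(m′,n′), then k ≤ m′ + n′ − 1.*

Thus binary linear choice already exceeds the choice-free π-calculus, with all its races on shared names, and no fixed width suffices for all linear choices. See Appendix D for the proof. It uses graphs with cycles, which the cut rule of sπ⁺ does not type, although other session type systems admit cyclic topologies [3]. We make no claim about translations defined only on tree-shaped networks.

## 5 Summary and Related Work

We have shown that uniform translations cannot eliminate committed choice while preserving both termination and branching structure. For stepwise correct translations, the unordered pair of widths is a complete invariant of expressive power.

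Two questions remain. We do not know whether the classification of Theorem 2 holds for all correct decentralized translations; Theorem 1 settles this only for input-guarded choice. Our arguments also rely on polarities, so they do not apply to targets with mixed sums.

**Related Work.** The closest works are those of Nestmann and Pierce [15] and Nestmann [14]. The former shows that its terminating encoding is correct up to coupled similarity [17] but not up to weak bisimilarity. Theorem 1 extends this failure from one encoding to all uniform decentralized ones. Fu and Lu [5] study the independence of π-calculus operators under a divergence-sensitive bisimulation criterion. Van Glabbeek et al. [6] show that strong bisimulation criteria can be met by encodings of synchronous communication.

Uniformity is due to Palamidessi [16], who separates mixed from separate choice. Her symmetric executions go back to Angluin [1] and were generalized by Peters and Nestmann [19]. These arguments exploit a source language that can break symmetry. None of our source languages can, so we instead maintain symmetry and indecision together and then examine the stabilizers of ports.

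Critical configurations come from the work of Fischer, Lynch and Paterson [4], and underlie Herlihy's hierarchy of shared objects [9]. Gorla [8] uses the observation that, without mixed choice, a process that interacts with a copy of itself can already reduce. The exchange of inputs and outputs in Appendix C follows Honda and Tokoro [11].

Patterns of conflicts were used to delimit distributed implementations by van Glabbeek, Goltz and Schicke-Uffmann [7] and by Peters, Nestmann and Goltz [20]. Laneve and Vitale [13] obtain a hierarchy based on the number of messages that a join consumes together. Our communications are all binary, and our hierarchy counts alternatives. We are not aware of an earlier hierarchy or classification by the width of guarded sums.

In the typed setting, non-determinism has been introduced as confluent choice [2], as races [12], and as committed choice [10]. Theorem 3 shows that, on cyclic networks, the last cannot be reduced to choice-free races and internal choice by a stepwise correct translation.

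## A Critical Processes

In this appendix, N is a market or a linear network. We fix a correct translation whose domain contains N composed with each of its tests.

### A.1 Records

The *record* ρ(S) of a reduct S of N is the set of pairs (v,e) such that the sum $N_v$ has been consumed by a communication along e. It can be read off the messages $\bar s\langle r\rangle$ or $\bar\omega_{v,e}\langle\rangle$ in S. For e = (s,r), put [e] = {(s,e), (r,e)}.

The tests of a market are $O_{s,r}$ and $\bar a\langle w\rangle\mid O_{w,r}$. Here s is a sender, r is a receiver, a ∈ C(r), the name w is fresh, and

$$O_{u,r}=u(y).\bar y\langle\rangle\mid r().\checkmark .$$

A process S *passes* a test O if (S | O)⇓.

**Lemma 2.**

1. N terminates. Records grow along reductions, by at most one receiver per reduction, and never mention a vertex twice.
2. If ρ(S) mentions no receiver, then S ≡ N and ρ(S) = ∅. The records of the one-step reducts of N are exactly the sets [e].
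3. Reducts of N that pass the same tests have the same record.

*Proof.* Items 1 and 2 follow from the definitions. For item 3, consider first a market. Then S passes $\bar a\langle w\rangle\mid O_{w,r}$ exactly when $N_r$ is unconsumed. If $N_r$ is consumed, then S passes $O_{s,r}$ exactly when it was consumed along (s,r). This determines the record.

Now consider a linear network. If $N_v$ is unconsumed, then each channel of v is unused and its other end is available. So S passes all k ≥ 2 tests of v. If $N_v$ was consumed along e, then S passes only the test on $\omega_{v,e}$ among them. ∎

Let T be a reduct of ⟦N⟧. By soundness, S ◁ T for some reduct S of N. By compatibility and success sensitivity,

$$S\text{ passes }O\iff(T\mid⟦O⟧)\Downarrow .\tag{2}$$

By Lemma 2(3), all such S have the same record, which we denote by ρ(T).

**Lemma 3.** Let T be a reduct of ⟦N⟧.

1. If T → T′, then ρ(T) ⊆ ρ(T′). Under stepwise correctness, at most one receiver is added; if moreover ρ(T) = ∅, then ρ(T′) is empty or of the form [e].
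2. If ρ(T) = ∅, then N ◁ T, and for each edge e there is a reduct T′ of T with ρ(T′) = [e].
3. For each permutation σ, the process $\hat\sigma T$ is a reduct of ⟦σN⟧, and $\rho(\hat\sigma T)=\sigma\rho(T)$.

*Proof.* Item 1 follows from soundness, or stepwise soundness, and Lemma 2. Item 2 follows from Lemma 2(2) and completeness.

For item 3, reduction and success are invariant under permutations. By uniformity, $\hat\sigma T$ is therefore a reduct of ⟦σN⟧, and $(\hat\sigma T\mid⟦\sigma O⟧)\Downarrow$ holds exactly when $(T\mid⟦O⟧)\Downarrow$. Take reducts S of N and S′ of σN with S ◁ T and $S'\lhd\hat\sigma T$. By (2), σS and S′ pass the same tests, and Lemma 2(3) applies. ∎

### A.2 Conflicts

For a step t of T, let ρ(t) be the record of its result. We call T *critical* if ρ(T) = ∅ and ρ(t) ≠ ∅ for every step t. A critical reduct exists: starting from ⟦N⟧, perform steps with empty record for as long as possible, and use termination.

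**Lemma 4.** Let T be critical.

1. For each edge e there is a step t with ρ(t) = [e].
2. If ρ(t) = [e] and ρ(t′) = [e′] for distinct edges with a common vertex, then t and t′ conflict.

*Proof.* For item 1, take the first step t of the reduction given by Lemma 3(2). Then ∅ ≠ ρ(t) ⊆ [e]. Every non-empty record contains some [e′], so ρ(t) = [e].

For item 2, suppose that the steps do not conflict. By Lemma 1(1), their results have a common reduct. Its record contains [e] ∪ [e′], and so mentions a vertex twice. ∎

### A.3 Symmetry

For the rest of this appendix, the translation is stepwise correct. Let a finite group G permute the names of N and act freely on its vertices, with $gN_v=N_{gv}$.

A process is *symmetric* if it has the form

$$T\equiv(\nu Z)\prod_{g\in G}gU ,$$

where U is a parallel composition of threads, G permutes the set Z, and each g acts as $\hat g$ on the free names of T.

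The threads of T are indexed by an element of G and a thread of U. So G acts *freely* on them, preserving polarity. It also acts on ports and on steps. We have $\hat gT\equiv T$ and ⟦gN⟧ ≡ ⟦N⟧. Hence, for a symmetric reduct of ⟦N⟧, Lemma 3(3) gives

$$g\rho(T)=\rho(T),\qquad\rho(gt)=g\rho(t).$$

**Lemma 5.** ⟦N⟧ has a symmetric critical reduct.

*Proof.* Let U be the translation of the parallel composition of one $N_v$ from each orbit. By uniformity, $⟦N⟧\equiv\prod_g\hat gU$. For each top-level restriction (νz) in U, rename its copy in $\hat gU$ to a fresh name $z_g$, extrude it, and put $hz_g=z_{hg}$. This shows that ⟦N⟧ is symmetric. Its record is empty.

Suppose that T is a symmetric reduct with empty record that is not critical. Choose a step t with ρ(t) = ∅.

The steps gt, for g ∈ G, are pairwise non-conflicting. Indeed, a conflict between gt and ht gives gP = hQ for threads P and Q consumed by t. These threads have the same polarity, so P = Q, and freeness gives g = h.

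Perform all the steps gt, beginning with t, and call the result T′. This removes whole orbits of threads and adds all translates of the continuations of t. Treating new restrictions as above, we see that T′ is symmetric.

The first step adds nothing to the record. By Lemma 3(1), ρ(T′) therefore mentions at most |G| − 1 receivers. But these receivers form a union of orbits, each of size |G|. So there are none, and ρ(T′) = ∅.

Since ⟦N⟧ terminates, repeating this construction leads to a symmetric critical reduct. ∎

Fix a symmetric critical reduct T. By Lemma 4(1), choose a step $t_e$ with $\rho(t_e)=[e]$ for one edge e in each orbit, and put $t_{ge}=gt_e$. This is well defined because G acts freely on edges.

For a vertex v, the steps $t_e$ with v ∈ e conflict pairwise, by Lemma 4(2). By Lemma 1(3), they all consume some thread f(v). Choosing f on one vertex of each orbit, we may assume that f(gv) = gf(v). Since G acts freely on threads, f maps each orbit of vertices injectively to threads of a single polarity.

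**Lemma 6.** Let e = (s,r) be an edge.

1. If s has at least two neighbors in the orbit of r, then f(s) and f(r) are sums of opposite polarities, and $t_e$ is a communication between them.
2. If s has at least three neighbors in the orbit of r, and r has at least three in the orbit of s, then every step t with ρ(t) = [e] consumes exactly f(s) and f(r).

*Proof.* For item 1, some neighbor r′ of s in the orbit of r has f(r′) ≠ f(s). The step $t_{(s,r')}$ consumes both threads, so their polarities differ. The thread f(r) has the polarity of f(r′), and $t_e$ consumes both f(s) and f(r).

For item 2, let r′ and r″ be two further neighbors of s in the orbit of r. By Lemma 4(2), t conflicts with $t_{(s,r')}$ and with $t_{(s,r'')}$. If t did not consume f(s), then by item 1 it would consume both f(r′) and f(r″). These are distinct threads of the same polarity, so this is impossible. Symmetrically, t consumes f(r). ∎

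## B Proof of Separation (Theorem 1)

Let k be an integer with 2 ≤ k ≤ max(m,n). It suffices to show that k ≤ m′ + n′ − 1.

Let N be the market with one central vertex, having channels $a_1,\dots,a_k$, and k vertices of the other kind, each having one of these channels. The center is a receiver if k ≤ n, and a sender otherwise. All markets and tests used below belong to π(m,n), and they are asynchronous when m = 1.

Let T be a critical reduct of ⟦N⟧. All edges meet at the center, so each step of T has record [e] for a single edge e, which we call its *color*. By Lemma 4, all k colors occur, and steps of different colors conflict.

**Lemma 7.** For each i, the process T has a communication step whose subject is a free name in $\varphi(a_i)$.

*Proof.* Let σ fix $a_i$ and exchange every other free name of N with a fresh name. Then B = N | σN is a market. If (s,r) is the edge of N on $a_i$, then e = (s,σr) is an edge of B.

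By Lemma 3(3), $\hat\sigma T$ is a critical reduct of ⟦σN⟧. The process $T\mid\hat\sigma T$ is a reduct of ⟦B⟧, and compatibility gives $B\lhd(T\mid\hat\sigma T)$. By Lemma 3(2), it reduces to a process with record [e]. Consider the first step of this reduction. Its record is contained in [e].

Suppose that this step takes place inside T, leading to T′. As T is critical, S′ ◁ T′ for a reduct S′ of N with non-empty record. By compatibility, $(S'\mid\sigma N)\lhd(T'\mid\hat\sigma T)$. The record of the step then mentions an edge of N, a contradiction. In the same way, the step cannot take place inside $\hat\sigma T$.

So the step is a communication between a thread of T and a thread of $\hat\sigma T$. Its subject is free in both processes. Since the translation is decentralized, the subject belongs to $\varphi(a_i)$, and hence is fixed by $\hat\sigma$. Therefore T itself has both a positive and a negative thread with this port, and Lemma 1(2) applies. ∎

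Thus T has communication steps on k distinct ports. We distinguish two cases.

**Case k = 2.** We must exclude m′ = n′ = 1. With these widths, every thread has at most one port. The two steps from Lemma 7 then do not conflict, so they have the same color. A step of the other color conflicts with both. It is therefore a communication between a thread consumed by the first and a thread consumed by the second. These threads have different ports, a contradiction.

**Case k ≥ 3.** If all steps conflict pairwise, then some thread is consumed by all of them, by Lemma 1(3). It has at least k ports, so k ≤ max(m′,n′) ≤ m′ + n′ − 1.

Otherwise, let u and u′ be non-conflicting steps. They have the same color. Choose steps t and t′ of two further, distinct colors. Each of t and t′ conflicts with both u and u′. So each consumes one of two disjoint pairs of threads:

- the positive thread consumed by u and the negative thread consumed by u′, or
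- the negative thread consumed by u and the positive thread consumed by u′.

Since t and t′ conflict, they consume the same pair, say an output sum P and an input sum Q.

Every step differs in color from t or from t′, and hence consumes P or Q. So each of the k ports is a port of P or of Q. These two sums share the port of t, which gives k ≤ m′ + n′ − 1. ∎

## C Proof of the Classification (Theorem 2)

### C.1 Necessity

Assume first that m and n are finite. Consider markets in which each sender has m channels and each receiver has n. In these markets, all processes $N_s$ are permutations of a single process, and so are all processes $N_r$. By uniformity, one integer K ≥ 1 bounds the widths of all sums in their translations. Reduction preserves this bound.

**The Market.** Choose a prime p > max(K², 2mn), and let $G=\mathbb Z_p^2$. This group has p + 1 subgroups of order p, and any two of them generate G. Choose distinct subgroups $H_{ij}$ of order p, for 1 ≤ i ≤ n and 1 ≤ j ≤ m.

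The market N has senders $s_{i,g}$ and receivers $r_{j,g}$, for g ∈ G. It has a channel $a_{ij}(X)$ for each coset X of $H_{ij}$. We set

$$C(s_{i,g})=\big(a_{ij}(g+H_{ij})\big)_{j\le m},\qquad C(r_{j,g})=\big(a_{ij}(g+H_{ij})\big)_{i\le n}.$$

Thus $(s_{i,g},r_{j,g'})$ is an edge exactly when $g-g'\in H_{ij}$. We call $H_{ij}$ the *direction* of this edge.

The group G acts by translation, freely on vertices. There are n orbits of senders, each sender having degree mp. There are m orbits of receivers, each receiver having degree np.

Take T and f as in §A.3. Since p ≥ 3, both parts of Lemma 6 apply to every edge. By Lemma 3(1), every step of T has a record of the form [(s,r)]. By Lemma 6(2), it consumes exactly f(s) and f(r).

**Lemma 8.** If (s,r) is an edge with direction H, then f(s) and f(r) share a port fixed by H.

*Proof.* For each h ∈ H, the pair (s,hr) is an edge, so f(s) communicates with hf(r). Hence there are ports $c_h$ of f(s) and $d_h$ of f(r) with $c_h=hd_h$.

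There are at most K² < p possible pairs of ports. So two distinct elements h, h′ ∈ H give the same pair (c,d), and hd = c = h′d. Then d is fixed by the non-zero element h − h′, which generates H. It follows that c = d, and that this port is fixed by H. ∎

**Lemma 9.** If (s,r) is an edge, then no port shared by f(s) and f(r) is fixed by G.

*Proof.* Such a port would belong to all p² threads gf(r). By Lemma 1(2), f(s) would have a step with each of them.

Each of these steps has a record [e], where f maps the endpoints of e to the two threads consumed. So we obtain p² distinct edges, each with an endpoint v such that f(v) = f(s).

Each orbit contains at most one such vertex v. The number of edges at these vertices is therefore at most n·mp + m·np = 2mnp < p², a contradiction. ∎

Let $s=s_{1,0}$. For each j ≤ m, Lemma 8 gives a port $c_j$ that is shared by f(s) and $f(r_{j,0})$ and is fixed by $H_{1j}$. If $c_j=c_{j'}$ with j ≠ j′, this port is fixed by $H_{1j}+H_{1j'}=G$, contrary to Lemma 9. So f(s) has width at least m. Symmetrically, $f(r_{1,0})$ has width at least n.

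By Lemma 6(1), one of these two sums is an output sum and the other is an input sum. This gives the condition of the theorem.

If m or n is infinite, apply the finite case to (min(m,ℓ), min(n,ℓ)) for every ℓ ≥ 1. One of the two alternatives holds for infinitely many ℓ, and hence for (m,n).

### C.2 Sufficiency

If m ≤ m′ and n ≤ n′, use the identity. For the other alternative, it suffices to translate π(m,n) into π(n,m). We let each input send a request, which an output answers.

The translation is homomorphic on **0**, ✓, parallel composition, restriction and conditionals. With k, h, ũ and t fresh, and with ũ as long as z̃, define

$$\begin{aligned}
⟦\textstyle\sum_i\alpha_i.P_i⟧&=(\nu k)\textstyle\sum_i⟦\alpha_i.P_i⟧_k\\
⟦\tau.P⟧_k&=\tau.⟦P⟧\\
⟦\bar x\langle\tilde z\rangle.P⟧_k&=x(h,\tilde u).(\bar h\langle\tilde z\rangle\mid⟦P⟧)\\
⟦x(\tilde y).P⟧_k&=\bar x\langle k,\dots,k\rangle.k(\tilde y).⟦P⟧\\
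⟦!x(\tilde y).P⟧&=(\nu t)(\bar t\langle\rangle\mid\,!t().R),\quad\text{where }R=(\nu k)\,\bar x\langle k,\dots,k\rangle.(\bar t\langle\rangle\mid k(\tilde y).⟦P⟧).
\end{aligned}$$

A request carries |ỹ| + 1 copies of k, so guards match in the target exactly when they match in the source. The translation is uniform, commutes with substitution, and exchanges the two widths.

Let ◁ be the least relation closed under ≡, parallel composition and restriction such that

$$P\lhd⟦P⟧,\qquad P\{\tilde z/\tilde y\}\lhd(\nu k)(\bar k\langle\tilde z\rangle\mid k(\tilde y).⟦P⟧),\qquad !x(\tilde y).P\lhd(\nu t)(R\mid\,!t().R).$$

Call the second target form a *pending delivery* and the third a *ready server*. Suppose that S ◁ T. By inspection, each step of T is of one of two kinds.

- It is a communication on a private name k or t. It completes a delivery or makes a server ready, and its result still implements S.
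- It is a τ-step, a conditional, or a communication on a source name. Its result implements the result of the corresponding single step of S.

This proves stepwise soundness.

A step of the first kind lexicographically decreases the number of pending deliveries and the number of unguarded translated servers that are not ready. So every sequence of such steps is finite. Hence an infinite reduction of T induces one of S, and termination is preserved.

Once no step of the first kind remains, T consists of the translated threads of S, with all servers ready. It can then match every step of S, which proves completeness. It also has an unguarded ✓ if S has one. Conversely, an unguarded ✓ in any implementation of S is unguarded in S. Together with soundness and completeness, this gives success sensitivity. Compatibility holds by construction. ∎

## D Proof of Separation for Linear Choice (Theorem 3)

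Let $G=\mathbb Z_5^k$, with unit vectors $u_1,\dots,u_k$. Let N be the linear network with senders $s_g$, receivers $r_g$, and edges $(s_g,r_{g+u_i})$, for g ∈ G and i ≤ k. We call i the *index* of the edge. For i ≠ j, the difference $u_i-u_j$ determines i and j, so the graph has no cycle of length four.

The group G acts freely on vertices by translation. Take T, $t_e$ and f as in §A.3. The senders form one orbit and the receivers another. By Lemma 6(1), their images have opposite polarities, so f is injective. Moreover, each $t_e$ is a communication between the images of the endpoints of e. By Lemma 3(1), every step of T has a record of the form [e].

**Case k = 2.** We must exclude m′ = n′ = 1. Each connected component of the graph is a cycle of length ten. If every thread has at most one port, then all threads f(v) on one cycle have the same port. By Lemma 1(2), there is a step t between the images of a sender and a receiver at distance five.

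Let ρ(t) = [(s,r)]. Let r′ be the other neighbor of s, and s′ the other neighbor of r. By Lemma 4(2), t conflicts with $t_{(s,r')}$ and with $t_{(s',r)}$. So it consumes one of f(s), f(r′) and one of f(s′), f(r). These four vertices are within distance three of each other, which contradicts the injectivity of f.

**Case k ≥ 3.** Now Lemma 6(2) applies. Together with Lemma 1(2) and the injectivity of f, it shows that if f(s) and f(r) share a port, for any sender s and receiver r, then (s,r) is an edge.

Label each edge e with the port of $t_e$. Call an index i *shared at senders* if an edge of index i has the same label as another edge at its sender. By symmetry, this does not depend on which edge of index i is considered. Define *shared at receivers* in the same way.

No index is shared on both sides. Otherwise there would be a path r′, s, r, s′ whose three edges have the same label. Then f(s′) and f(r′) would share a port, so (s′,r′) would be an edge, closing a cycle of length four.

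Suppose that x indices are shared at senders and y at receivers, so that x + y ≤ k. Then each f(s) has at least k − x ports, and at least one more if x > 0. Likewise, each f(r) has at least k − y ports, and at least one more if y > 0.

If x = y = 0, the two widths add up to at least 2k. Otherwise they add up to at least 2k − (x + y) + 1 ≥ k + 1. One of the two sums is an output sum and the other an input sum, so m′ + n′ ≥ k + 1 in both cases. ∎
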